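\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\bigo}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\ts}{\tilde s}

\title{A Short Analysis of Parallel Clique Listing in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Gianinazzi, Besta, Schaffner, and
Hoefler, which bounds the work and depth of their parallel $k$-clique listing
algorithm. A recursive call that seeks $c$ vertices in a candidate set $I$ is
assigned the weight $\binom{|I|}{c}$. The call costs $\bigo{k}$ times its
weight, and its children together weigh no more than it does. These two facts
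replace the three inductions of the original analysis and the counting lemmas
behind them. They also give a stronger bound: the search takes
$\mathcal{O}\big(k^2m\binom{\gamma}{k-2}\big)$ work on a graph with $m$ edges
whose communities have at most $\gamma$ vertices. This is within a factor
$\bigo{k}$ of the worst-case size of the output.
\end{abstract}

\section{Introduction}

Listing the cliques of a given size $k$ is a basic task in graph mining. Even
detecting one is W[1]-hard in general~\cite{DF}, but the task becomes tractable
when the edges can be oriented so that all out-degrees are small~\cite{CN,DBS}.
The cost of a backtracking search is then linear in the number of edges, and
the question is how it grows with $k$.

Gianinazzi, Besta, Schaffner, and Hoefler~\cite{GBSH} proposed a search that
adds one edge at a time and skips edges whose endpoints are too close in the
vertex order. They proved a work bound in which the base of the exponential
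\emph{decreases} with $k$. In this paper, we derive their theorem from a single
idea: classify the subsets of an ordered set by their first and last element.

\subsection{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges, and no isolated
vertex. It is \emph{oriented by a total order} $<$ if every edge $(u,v)$ has
$u<v$. We assume that $G$ is given by its arrays of out-neighbors $N^+(u)$ and
that two vertices can be compared in constant time. The \emph{community} of an
edge $(u,v)$ is
\[
  C(u,v)=\{w\in V : (u,w)\in E \text{ and } (w,v)\in E\}.
\]
All its vertices lie strictly between $u$ and $v$. For $u<v$ in a set
$I\subseteq V$, let $\delta_I(u,v)$ be the number of elements of $I$ strictly
between $u$ and $v$. As usual, $\binom ab=0$ for $0\le a<b$.

\paragraph{Sparse Graphs.}
We write $\ts$ for the largest out-degree and $\gamma$ for the size of the
largest community. The \emph{degeneracy} $s$ is the least value of $\ts$ over
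all vertex orders.

\paragraph{$k$-Cliques.}
A $k$-clique is a set of $k$ pairwise adjacent vertices. Throughout, $k\ge4$,
and no hidden constant depends on $k$.

\paragraph{Model of Computation.}
As in~\cite{GBSH}, we measure \emph{work} (the number of operations) and
\emph{depth} (the longest chain of dependent operations) on a CREW PRAM. We use
two textbook primitives~\cite[Chapter~2]{JaJa}: computing the prefix sums of
$\ell$ numbers, and merging two sorted arrays of total length $\ell$. Each takes
$\bigo{\ell}$ work and $\bigo{\log\ell}$ depth. With prefix sums, an array can
be filtered within the same bounds, preserving its order.

\subsection{Related Work}

Chiba and Nishizeki~\cite{CN} list all $k$-cliques in $\bigo{km\alpha^{k-2}}$
time, where $\alpha$ is the arboricity. Danisch et al.~\cite{DBS} achieve
$\bigo{km(s/2)^{k-2}}$, and Shi et al.~\cite{SDS} obtain polylogarithmic depth
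for constant $k$. More recently, Wang et al.~\cite{WYL} analyzed another search
that branches on edges. Their bound is $\bigo{ms+km(\tau/2)^{k-2}}$, where
$\tau+2$ is the maximum truss number. In none of these bounds does the base
decrease with $k$.

The closest work is~\cite{GBSH} itself, to which the algorithm and its pruning
rule are due. The proof there first establishes an inequality for the number of
unpruned edges, summed over communities. It feeds this inequality into three
inductions, one each for listing, intersecting, and probing. A further counting
lemma handles the outer loop, and the resulting sums are estimated according to
the parity of $k$. We are not aware of another proof.

Our ingredients are classical. Counting subsets by their extreme elements
underlies the standard binomial summation identities~\cite[Chapter~5]{GKP}.
Bounding cliques by subsets of a neighborhood is also standard; see
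Wood~\cite{Wood}. So is exhaustive search inside the neighborhoods of vertices
or edges (compare~\cite{BWBP}), which already finds all $k$-cliques with
$\mathcal{O}\big(k^2m\binom{\gamma}{k-2}\big)$ adjacency tests. Keeping an
adjacency matrix for each out-neighborhood appears in Almasri et
al.~\cite{AENXH}.

\subsection{Our Contributions}

We prove the main theorem of~\cite{GBSH} in full, using none of the lemmas of
that paper. The proof has two steps. First, the pruned search obeys the same
binomial bound as exhaustive search (Lemma~\ref{lem:weight}). Second, that
bound is never asymptotically larger than the one in~\cite{GBSH}
(Lemma~\ref{lem:compare}). Each lemma takes a few lines. There is no recurrence
to solve, and the parity of $k$ plays no role.

Table~\ref{tab:bounds} compares the resulting bounds. Since
$\binom{\gamma}{k-2}\le2^\gamma$, the new bound is singly exponential in
$\gamma$ for every $k$. The earlier one is $2^{\Theta(\gamma\log\gamma)}$ per
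edge when $k$ is about $\gamma/2$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}
\toprule
 & Work & Depth\\
\midrule
Gianinazzi et al.~\cite{GBSH}
 & $\bigo{m(\ts+\gamma^2)+km\big(\frac{\gamma+4-k}{2}\big)^{k-2}}$
 & $\bigo{\log^2 n+k\log\gamma}$\\
This paper, \S\ref{sec:listing}
 & $\bigo{m\ts+k^2m\binom{\gamma}{k-2}}$
 & $\bigo{\log n+k\log\gamma}$\\
\bottomrule
\end{tabular}
\caption{Listing the $k$-cliques of a graph oriented by a total order, for
$4\le k\le\gamma+2$.}\label{tab:bounds}
\end{table}

\section{Community-Centric Clique Listing}\label{sec:listing}

The algorithm builds each clique from the outside in. It picks the first and the
last vertex, and then looks for the others between them.

\begin{observation}\label{obs:clique}
A set of at least three vertices, with first vertex $u$ and last vertex $v$, is
a clique if and only if $(u,v)$ is an edge and the other vertices form a clique
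inside $C(u,v)$.
\end{observation}

If $k>\gamma+2$, there is thus no $k$-clique, and the algorithm stops after its
preprocessing, at $\bigo{m\ts}$ work and $\bigo{\log n}$ depth. For all other
$k$ we prove the following. Its last sentence is the main theorem
of~\cite{GBSH}.

\begin{theorem}\label{thm:main}
Let $G$ be oriented by a total order, with largest out-degree $\ts$ and largest
community size $\gamma$, and let $4\le k\le\gamma+2$.
Algorithm~\ref{alg:outer} lists every $k$-clique of $G$ exactly once, with
\[
  \bigo{m\ts+k^2m\binom{\gamma}{k-2}}\text{ work}
  \qquad\text{and}\qquad
  \bigo{\log n+k\log\gamma}\text{ depth}.
\]
In particular, its work is
\[
  \bigo{m(\ts+\gamma^2)+km\left(\frac{\gamma+4-k}{2}\right)^{k-2}}
\]
and its depth is $\bigo{\log^2 n+k\log\gamma}$.
\end{theorem}

\subsection{Algorithm Construction}

Algorithms~\ref{alg:outer} and~\ref{alg:search} restate the two procedures
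of~\cite{GBSH}. A call $\textsc{Search}(I,c)$ receives a sorted array $I$ of
candidates and the number $c$ of vertices still missing. Its \emph{partial
clique} consists of the endpoints of the $(k-c)/2$ edges chosen on the way to
it. A pair $u<v$ in $I$ is \emph{relevant} for the call if
$\delta_I(u,v)\ge c-2$.

\begin{algorithm}[h]
\caption{List the $k$-cliques of $G$}\label{alg:outer}
\begin{algorithmic}[1]
\State Compute every community as a sorted array
\ForAll{edges $e$ with $|C(e)|\ge k-2$, in parallel,}
  \State $\textsc{Search}(C(e),k-2)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{$\textsc{Search}(I,c)$}\label{alg:search}
\begin{algorithmic}[1]
\If{$c\le2$}
  \State In parallel, report the partial clique with each vertex ($c=1$) or
  edge ($c=2$) of $G[I]$
\Else
  \ForAll{relevant pairs $u<v$ in $I$, in parallel,}
    \If{$(u,v)\in E$}
      \State $\textsc{Search}(I\cap C(u,v),\,c-2)$
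    \EndIf
  \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

For $c\ge3$, the first and last vertex of a $c$-clique in $I$ form a relevant
pair. By Observation~\ref{obs:clique} and induction on $c$, the call
$\textsc{Search}(I,c)$ therefore finds precisely the $c$-cliques in $I$, each
once. Applying the observation to the outer loop shows that
Algorithm~\ref{alg:outer} is correct.

\subsection{Work/Depth Analysis}\label{sec:analysis}

\paragraph{Preprocessing.}
For every vertex $a$, we build the adjacency matrix $M_a$ of $G[N^+(a)]$ and
read the communities off it. This takes three steps.
\begin{enumerate}
\item Sort every array $N^+(a)$, by counting for each element the smaller ones.
\item For every edge $(a,b)$, fill row $b$ of $M_a$ by merging $N^+(a)$ with
$N^+(b)$ and marking the common elements.
\item For every edge $(a,b)$, obtain $C(a,b)$ by filtering $N^+(a)$ with column
$b$ of $M_a$.
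\end{enumerate}
Each step spends $\bigo{\ts}$ work per edge. The total is $\bigo{m\ts}$ work and
$\bigo{\log n}$ depth. (The matrices take the place of the per-community lookup
tables of~\cite{GBSH}. The search is the same with either.)

\paragraph{Operations.}
In the search started at an edge $(a,b)$, all candidates belong to $N^+(a)$, and
we store them by their positions in that array. An edge test is then one lookup
in $M_a$, and a test for $w\in C(u,v)$ is two. We compute $I\cap C(u,v)$ by
filtering $I$, as in~\cite{GBSH}. Relevant pairs are generated directly from
their positions in $I$. Hence a call with $c\ge3$ spends $\bigo{|I|}$ work per
relevant pair. The partial clique is a linked list shared with the caller, so
reporting a clique takes $\bigo{k}$ work and depth.

\paragraph{Depth.}
The calls form a forest with fewer than $k$ levels. Starting its roots takes
$\bigo{\log n}$ depth. Since $|I|\le\gamma$, each level adds $\bigo{\log\gamma}$
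for starting its loops and filtering. Reporting adds $\bigo{k}$ once. The depth
is thus $\bigo{\log n+k\log\gamma}$.

\paragraph{Work.}
The \emph{own work} of a call is the work it performs outside its children. The
constant cost of entering and leaving a call is billed to the caller, so a call
with $|I|<c$ has no own work and no children. Define the \emph{weight} of the
call $\textsc{Search}(I,c)$ to be $\binom{|I|}{c}$. We prove the next two lemmas
in Section~\ref{sec:combinatorics}.

\begin{lemma}\label{lem:weight}
For every call of weight $W$,
\begin{enumerate}
\item[(a)] the weights of its children sum to at most $W$, and
\item[(b)] its own work is $\bigo{kW}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:compare}
If $4\le k\le\gamma+2$, then
$k^2\binom{\gamma}{k-2}=\bigo{\gamma^2+k\big(\frac{\gamma+4-k}{2}\big)^{k-2}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
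Correctness and depth were shown above. The roots of the forest have total
weight
\[
  \Phi=\sum_{e\in E}\binom{|C(e)|}{k-2}\le m\binom{\gamma}{k-2}.
\]
By Lemma~\ref{lem:weight}(a), every level has total weight at most $\Phi$. By
Lemma~\ref{lem:weight}(b), every level therefore costs $\bigo{k\Phi}$. There are
fewer than $k$ levels, so the work, with preprocessing, is
\begin{equation}\label{eq:total}
  \bigo{m\ts+k^2\Phi}.
\end{equation}
This gives the first work bound, and Lemma~\ref{lem:compare} gives the second.
\end{proof}

\section{Combinatorics}\label{sec:combinatorics}

Both proofs use the product formula
\begin{equation}\label{eq:product}
  \binom{t+r}{r}=\prod_{i=1}^{r}\Big(1+\frac ti\Big)
  \qquad\text{for integers } t,r\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Consider a call $\textsc{Search}(I,c)$, so that $W=\binom{|I|}{c}$. We may assume
that $t=|I|-c\ge0$. If $c\le2$, the call has no children and examines $W$
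vertices or pairs, at cost $\bigo{k}$ each. So let $c\ge3$.

(a) The candidates of the child for $(u,v)$ are elements of $I$ strictly between
$u$ and $v$. Its weight is thus at most $\binom{\delta_I(u,v)}{c-2}$, which is
the number of $c$-subsets of $I$ with first element $u$ and last element $v$.
Distinct children count distinct subsets, and there are $W$ subsets in all.

(b) The relevant pairs occupy the positions $(i,\,j+c-2)$ of $I$ with
$1\le i<j\le t+2$. There are $\binom{t+2}{2}$ of them, and each costs
$\bigo{|I|}$. By~\eqref{eq:product} and $c-1\ge2$,
\[
  |I|\binom{t+2}{2}\le|I|\binom{t+c-1}{c-1}=|I|\binom{|I|-1}{c-1}=cW\le kW.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $t=\gamma-(k-2)$ and $x=1+t/2=(\gamma+4-k)/2$. If $t=0$, the left side is
$(\gamma+2)^2=\bigo{\gamma^2}$. If $t\ge1$, apply~\eqref{eq:product} with
$r=k-2$. The first factor is at most $2x$, the second equals $x$, and each later
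one is at most $1+t/3\le\frac89x$. Hence
\[
  k^2\binom{\gamma}{k-2}\le 2k^2\Big(\frac89\Big)^{k-4}x^{k-2}=\bigo{kx^{k-2}},
\]
because $k(8/9)^k$ is bounded.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Tightness.}
Take three consecutive blocks $A<K<B$ of $\gamma$ vertices each. Let $K$ be a
clique, let $A$ and $B$ be independent sets, and join all pairs from different
blocks. The largest community is $K$, and $m<4\gamma^2$. Any vertex of $A$, any
vertex of $B$, and any $k-2$ vertices of $K$ form a $k$-clique. Writing out all
$k$-cliques therefore takes $\Omega\big(km\binom{\gamma}{k-2}\big)$ work, and our
bound for the search is within a factor $\bigo{k}$ of optimal.

\section{Graph Orientation}

The same counting idea, applied once more, bounds the work in terms of the
out-degree alone.

\begin{corollary}
If $4\le k\le\ts+1$, then Algorithm~\ref{alg:outer} takes
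$\mathcal{O}\big(km\binom{\ts-1}{k-2}\big)$ work.
\end{corollary}

\begin{proof}
The weight $\binom{|C(u,v)|}{k-2}$ is at most the number of $(k-1)$-subsets of
$N^+(u)$ with last element $v$. Writing $d_u=|N^+(u)|$, we get
\[
  \Phi\le\sum_{u}\binom{d_u}{k-1}
  =\sum_{u:\,d_u\ge1}\frac{d_u}{k-1}\binom{d_u-1}{k-2}
  \le\frac{m}{k-1}\binom{\ts-1}{k-2}.
\]
Substitute this into~\eqref{eq:total}. The term $m\ts$ is absorbed, since either
$k=\ts+1$ or $\binom{\ts-1}{k-2}\ge\ts-1$.
\end{proof}

An order with $\ts=s$ can be computed sequentially in $\bigo{m}$ time~\cite{MB}.
For $4\le k\le s+1$, the $k$-cliques of a graph of degeneracy $s$ can thus be
listed with $\mathcal{O}\big(km\binom{s-1}{k-2}\big)$ work.
By~\eqref{eq:product}, $\binom{s-1}{k-2}\le2\big(\frac{s+3-k}{2}\big)^{k-2}$, so
this also recovers the best work bound for degeneracy stated in~\cite{GBSH}.

\section{Conclusion and Future Work}

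The work bound for community-centric clique listing follows from weighing each
call by the number of subsets it could still choose. The argument leaves a factor
$k$ between the work of the search and the worst-case output size, because every
level of the recursion is charged as much as the last. It would be interesting to
close this gap with an equally short argument and the same depth.

\end{document}
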